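# Batteries and driven roads: the hydrodynamic limit of symmetric exclusion with a driven interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the symmetric simple exclusion process on the $d$-dimensional torus, $d\ge1$, and change its jump rates in a slab of fixed width around a hyperplane. The new rates are of order one, have finite range and are invariant along the hyperplane. Apart from a connectivity condition they are arbitrary, so the stationary states are in general unknown. We prove the hydrodynamic limit for all initial configurations that have a density profile. In the limit the slab is a "road" with one unknown $m$. It imposes densities $\beta_+(m)$ and $\beta_-(m)$ on its two sides and carries a current $J(m)$. This gives a rigorous macroscopic description of the exclusion process driven by a battery or by a line. We also obtain the hydrostatic limit, the steady currents and, in dimension one, all stationary measures of the infinite system.

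**MSC2020:** 60K35, 82C22, 35K60.

## 1 Introduction

This paper determines the macroscopic effect of a localized drive on the symmetric simple exclusion process (SSEP). We modify the jump rates near a hyperplane, and call the modified region the *road* and its complement the *field*. The new rates may pump particles across the road, carry them along it, or make them circulate inside it. We show that, at the diffusive scale, all of this reduces to three Lipschitz functions of one variable, which enter the heat equation through a transmission condition.

The field-road setting comes from Alfaro, Mourragui and Tréton [1]. They give a lower-dimensional set an unknown of its own and couple it to the field in a single weak formulation. An energy estimate provides traces, a replacement lemma on the thin set identifies the exchange terms, and a dual problem gives uniqueness. In [1] the exchange rates are tuned with the size of the system so as to produce a given linear model. We consider rates that are not tuned at all, for which the macroscopic model has to be found.

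### 1.1 Batteries and driven lines

Bodineau, Derrida and Lebowitz [7] studied the SSEP on a ring with one asymmetric bond, which they call a battery. In their macroscopic description the chemical potential jumps across this bond, and a steady current flows around the ring. The fluctuations of this current are the subject of recent work by Jonckheere and Derrida [14].

In higher dimensions, Sadhu, Majumdar and Mukamel [22] showed that a localized drive has long-range effects on a diffusive system. Driven lines appear in the study of interfaces [23], and in models of molecular motors that walk along a filament and diffuse around it [20].

These works rely on local equilibrium assumptions, mean-field approximations, simulations or special solutions. To our knowledge, the hydrodynamic limit of exclusion has not been proved for either mechanism. For a general local drive there is a further difficulty: the stationary states are not explicit, and the road may produce entropy at a rate too large for the entropy method [16].

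### 1.2 Exclusion processes with defects

Hydrodynamic limits are known for slow reservoirs [6], slow bonds [12], slow membranes [13] and finite reservoirs [11]. These proofs compare the process with explicit product measures. Erignoux [10] treats some non-reversible reservoirs by duality, under algebraic or smallness conditions. Jung [15] studies the invariant measures of finite perturbations of transient symmetric exclusion.

Two results are closer to ours. Landim, Olla and Volchan [18] derive the hydrodynamics of a one-dimensional zero-range process with one asymmetric bond, for which product measures are available. Bahadoran [3] treats general local defects in one-dimensional *asymmetric* systems at the Euler scale, without knowing their stationary states. Our theorem is a diffusive counterpart of the latter result, valid in every dimension.

We borrow several tools. The coupling method is due to Liggett [19] and Rezakhanlou [21]. Comparison with steady states near a defect or a boundary is used in [2, 3, 4]. Interpolation over missing densities comes from [5], and doubling of variables from [9, 17]. The new step is to obtain both the energy estimate and the replacement lemma by counting annihilated discrepancies up to the road.

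## 2 Notations and main results

### 2.1 Sets and related notations

Sites are written $z=(x,y)\in\mathbb Z^{d-1}\times\mathbb Z$, and $\tau_x$ denotes horizontal translation. The macroscopic road and field are
$$\Gamma=\{y=0\}\subset\mathbb T^d,\qquad \Omega=\mathbb T^d\setminus\Gamma\simeq\mathbb T^{d-1}\times(0,1).$$
Superscripts $\pm$ denote traces as $y\to0^\pm$, so that $-$ refers to the face $y=1$. When $d=1$, $\Gamma$ is a point of unit mass and all horizontal terms vanish.

Fix $T>0$. A *test function* is a continuous function $G$ on $[0,T]\times\mathbb T^d$ that is $C^{1,2}$ on $\Omega$ up to each face. Its derivative in $y$ may jump across $\Gamma$. We also use these notions on $\mathbb R^d$, with compactly supported test functions. Brackets $\langle\cdot,\cdot\rangle$ denote integration in space.

### 2.2 Description of the microscopic model

The generator is
$$Lf(\eta)=\sum_{z,z'}p(z,z')\,\eta(z)(1-\eta(z'))\,[f(\eta^{z,z'})-f(\eta)],$$
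where $\eta^{z,z'}$ is $\eta$ with the values at $z$ and $z'$ exchanged. We assume the following.

- **(H1)** The rates $p\ge0$ have finite range and are invariant under horizontal translations.
- **(H2)** For some integer $r\ge1$, $p(z,z')=\mathbf 1\{|z-z'|=1\}$ whenever $|y|\ge r$ or $|y'|\ge r$.
- **(H3)** The pairs $\{z,z'\}$ with $p(z,z')p(z',z)>0$ form a connected graph on $\mathbb Z^d$.

The microscopic road is $R=\{|y|\le r\}$. Its horizontal current is the local function
$$j(\eta)=\sum_{z=(0,y)\in R}\ \sum_{z'=(x',y')}p(z,z')\,\eta(z)(1-\eta(z'))\,x'.$$

For large $N$, the same rates define a process $\eta_t$ on $\mathbb T_N^d$ with one road. We set
$$\eta^N_t=\eta_{tN^2},\qquad \pi^N_t=N^{-d}\sum_z\eta^N_t(z)\,\delta_{z/N}.$$

### 2.3 Stationary states and macroscopic equations

Let $\mathcal I$ be the set of stationary, horizontally invariant probability measures of the process on $\mathbb Z^d$. For $\mu\in\mathcal I$, the function $y\mapsto\mu(\eta(0,y))$ is bounded, and harmonic at every $|y|\ge r$. It therefore equals a constant $\beta_+(\mu)$ for $y\ge r$ and a constant $\beta_-(\mu)$ for $y\le-r$. Put
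$$k(\mu)=\tfrac12\big(\beta_+(\mu)+\beta_-(\mu)\big).$$

**Theorem 2.1 (Stationary states).** *The map $\mu\mapsto k(\mu)$ is a bijection from the extreme points of $\mathcal I$ onto a closed set $\mathcal K\subset[0,1]$ containing $0$ and $1$. Write $\nu_k$ for its inverse, $\beta_\pm(k)=\beta_\pm(\nu_k)$ and $J(k)=\nu_k(j)$.*

*Every $\mu\in\mathcal I$ equals $\int\nu_k\,\lambda(dk)$ for a unique probability $\lambda$ on $\mathcal K$. There are constants $c_0,C>0$ such that, for $k<k'$ in $\mathcal K$, $\nu_k\le\nu_{k'}$ stochastically and*
$$c_0(k'-k)\le\beta_\pm(k')-\beta_\pm(k)\le2(k'-k),\qquad|J(k')-J(k)|\le C(k'-k).\tag{2.1}$$
*If $d=1$, then $\mathcal K=[0,1]$.*

A *gap* is a component of $[0,1]\setminus\mathcal K$. On gaps we define $\nu_k$, and hence $\beta_\pm$ and $J$, by linear interpolation. Then (2.1) and $\beta_+(k)+\beta_-(k)=2k$ hold on all of $[0,1]$, and $\beta_\pm$ are bijections of $[0,1]$.

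The macroscopic system is
$$\begin{cases}\partial_t\rho=\Delta\rho&\text{in }\Omega,\\ \rho^+=\beta_+(m),\quad\rho^-=\beta_-(m)&\text{on }\Gamma,\\ \partial_y\rho^+-\partial_y\rho^-=\operatorname{div}_xJ(m)&\text{on }\Gamma.\end{cases}\tag{2.2}$$
For a test function $G$, set
$$\mathcal T(k,G)=\beta_+(k)\,\partial_yG^+-\beta_-(k)\,\partial_yG^-+J(k)\cdot\nabla_xG.$$

**Definition 2.2.** A pair of measurable $[0,1]$-valued functions, $\rho$ on $[0,T]\times\Omega$ and $m$ on $[0,T]\times\Gamma$, solves (2.2) with initial datum $\rho_0$ if:

- **(W1)** $\rho\in L^2(0,T;H^1(\Omega))$;
- **(W2)** for every test function $G$ and every $t\le T$,
$$\langle\rho_t,G_t\rangle-\langle\rho_0,G_0\rangle=\int_0^t\langle\rho_s,\partial_sG+\Delta G\rangle\,ds+\int_0^t\!\!\int_\Gamma\mathcal T(m,G)\,dx\,ds.$$

### 2.4 Main results

**Theorem 2.3 (Hydrodynamic limit).** *Assume (H1)–(H3), and let $\pi^N_0$ converge in probability to $\rho_0(z)\,dz$. Then (2.2) has a unique solution $(\rho,m)$ with initial datum $\rho_0$. For every continuous $G$,*
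$$\sup_{t\le T}\big|\langle\pi^N_t,G\rangle-\langle\rho_t,G\rangle\big|\longrightarrow0\quad\text{in probability}.$$
*Moreover, for every local function $f$ and every continuous $\varphi$,*
$$\int_0^TN^{1-d}\sum_x\varphi(t,\tfrac xN)\,f(\tau_x\eta^N_t)\,dt\longrightarrow\int_0^T\!\!\int_\Gamma\varphi\;\nu_m(f)\,dx\,dt\quad\text{in probability}.\tag{2.3}$$

**Corollary 2.4 (Hydrostatics and steady currents).** *Let $\mu_N$ be the stationary measure on $\mathbb T^d_N$ with $n_N$ particles, where $n_N/N^d\to\gamma$. Under $\mu_N$, the empirical measure converges in probability to the profile*
$$(1-y)\,\beta_+(\gamma)+y\,\beta_-(\gamma),\qquad0<y<1.$$
*The mean current through a vertical bond of the field, multiplied by $N$, tends to $\beta_+(\gamma)-\beta_-(\gamma)$. Finally, $\mu_N(j)\to J(\gamma)$.*

Here are three examples. In the first two we use that a product measure in $\mathcal I$ has a deterministic macroscopic profile, and so is extremal by Proposition A.3.

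*The battery.* Let $d=1$, $p(0,1)=p_+>0$ and $p(1,0)=p_->0$, with all other rates standard. The product measure with density $\beta_-$ on $y\le0$ and $\beta_+$ on $y\ge1$ is reversible if $p_+\beta_-(1-\beta_+)=p_-\beta_+(1-\beta_-)$. Hence (2.2) is the heat equation with continuous flux and
$$\frac{\rho^+}{1-\rho^+}=\frac{p_+}{p_-}\,\frac{\rho^-}{1-\rho^-}.$$
This is the jump in chemical potential of [7].

*The driven line.* Let $d\ge2$. Within the layer $y=0$, use any finite-range translation-invariant kernel with drift $v$. Let particles enter this layer at rate $\alpha>0$ and leave it at rate $\alpha'>0$. The product measure with density $k$ off the layer and
$$\theta(k)=\frac{\alpha k}{\alpha k+\alpha'(1-k)}$$
on it is stationary. Hence $\mathcal K=[0,1]$, the density is continuous across $\Gamma$, and
$$\partial_y\rho^+-\partial_y\rho^-=\operatorname{div}_x\big[v\,\theta(\rho)(1-\theta(\rho))\big].$$

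*A pump.* Add to the SSEP on $\mathbb Z$ a one-way jump from $-1$ to $1$. This process has no nontrivial stationary product measure, by the criterion of [8]. All three results above apply to it.

**Remark 2.5.** Two questions remain open. We do not know whether gaps can occur when $d\ge2$; our results hold in either case. Also, the proofs use attractiveness, so they do not cover road rates with a general dependence on the surrounding configuration.

### 2.5 The steps of the proof and organisation of the paper

Section 3 proves tightness. Section 4 shows that every limit point satisfies (W1) and (W2). Section 5 proves uniqueness and concludes. The coupling arguments are in the Appendix. Section A.1 is independent of the rest of the paper and proves Theorem 2.1, except for its last sentence. That sentence is proved in Section A.2 and is not used elsewhere.

## 3 Martingales and tightness

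### 3.1 Martingales

We discretize a test function $G$ by flattening it on the road. Set $G_N(x,y)=G(x/N,0)$ on $R$. Off $R$, set
$$G_N(x,y)=G\Big(\frac xN,\frac{y-r}{N-2r}\Big),\qquad r<y<N-r.$$
On $\mathbb Z^d$ we use the second argument $\operatorname{sign}(y)(|y|-r)/N$ instead.

Apply Dynkin's formula to $N^{-d}\sum_zG_N(z)\eta^N_t(z)$. Jumps inside $R$ contribute only through their horizontal displacement. All other jumps are symmetric, and we sum them by parts. This gives
$$\begin{aligned}\langle\pi^N_t,G_t\rangle-\langle\pi^N_0,G_0\rangle={}&\int_0^t\langle\pi^N_s,\partial_sG+\Delta G\rangle\,ds+M_t+o(1)\\&+\int_0^tN^{1-d}\sum_x\Big[\eta^N_s(x,r)\,\partial_yG^+-\eta^N_s(x,-r)\,\partial_yG^-+j(\tau_x\eta^N_s)\cdot\nabla_xG\Big]ds.\end{aligned}\tag{3.1}$$
Here the derivatives in the last line are evaluated at $(s,x/N,0)$, the error is uniform, and $M$ is a martingale. Jumps occur at total rate $O(N^{d+2})$ and have size $O(N^{-d-1})$, so $\mathbb EM_T^2=O(N^{-d})$.

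### 3.2 Tightness

Let $\Theta^N$ be the random measure on $[0,T]\times\Gamma\times\{0,1\}^{\mathbb Z^d}$ for which $\Theta^N(\varphi\otimes f)$ is the left side of (2.3). Configurations on the torus are extended periodically.

**Proposition 3.1.** *For arbitrary initial laws, $(\pi^N,\Theta^N)$ is tight, with the Skorokhod topology for $\pi^N$. Limit paths of $\pi^N$ are continuous.*

*Proof.* The measures $\pi^N_t$ and $\Theta^N$ lie in fixed compact sets. In (3.1) the integrands are bounded, and $\sup_t|M_t|\to0$ in $L^2$ by Doob's inequality. This controls the modulus of continuity of $\langle\pi^N_t,G\rangle$ for smooth $G$. ∎

## 4 Characterization of the limit points

In this section the initial laws are arbitrary. We fix a subsequence along which $(\pi^N,\Theta^N)$ converges in law to $(\pi,\Theta)$.

### 4.1 The limit points carry mixtures of stationary states

**Proposition 4.1.** *Almost surely, $\pi_t=\rho_t\,dz$ with $0\le\rho\le1$, and*
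$$\Theta=dt\,dx\int\nu_k\,\lambda_{t,x}(dk)$$
*for some probabilities $\lambda_{t,x}$ on $\mathcal K$. Identity (W2) holds with $\mathcal T(m,G)$ replaced by $\int\mathcal T(k,G)\,\lambda_{t,x}(dk)$. The same statements hold for the process on $\mathbb Z^d$, with vague topologies.*

*Proof.* The bounds on $\rho$ follow from the exclusion rule. The $(t,x)$-marginal of $\Theta$ is Lebesgue measure, so $\Theta=dt\,dx\,\Theta_{t,x}$.

Let $f$ be local and let $\varphi$ be smooth with compact support in $(0,T)\times\Gamma$. Dynkin's formula for
$$N^{-1-d}\sum_x\varphi(t,x/N)f(\tau_x\eta^N_t)$$
shows that $\Theta^N(\varphi\otimes Lf)$ is $O(N^{-2})$ plus a martingale of variance $O(N^{-1-d})$. Summation by parts gives $\Theta^N(\varphi\otimes(f\circ\tau_e-f))=O(1/N)$ for every horizontal unit vector $e$.

Using countably many $f$ and $\varphi$, we get $\Theta_{t,x}\in\mathcal I$ for almost every $(t,x)$. Now apply Theorem 2.1 and pass to the limit in (3.1). ∎

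In particular, $\rho$ is a smooth solution of the heat equation in $(0,T)\times\Omega$.

### 4.2 The limit points satisfy (W1)

**Proposition 4.2 (Energy estimate).** $\displaystyle\mathbb E\int_0^T\!\!\int_\Omega|\nabla\rho|^2<\infty$.

The proof is in Section A.4. We use it now to identify the traces.

Fix $g\in C_c^2([0,\infty))$ with $g(0)=0$ and $g'(0)=1$. For smooth $\varphi$ with compact support in $(0,T)\times\Gamma$, and small $\delta$, define the test function
$$G^\delta(t,x,y)=\varphi(t,x)\,\delta\,g(y/\delta)\,\mathbf 1\{y>0\}.$$
It vanishes on $\Gamma$, has size $O(\delta)$, and satisfies $\partial_y(G^\delta)^+=\varphi$. Since $\int_0^\infty g''=-1$, every $F\in L^2(0,T;H^1(\Omega))$ satisfies
$$\lim_{\delta\to0}\int_0^T\langle F,\partial_tG^\delta+\Delta G^\delta\rangle\,dt=-\int_0^T\!\!\int_\Gamma\varphi F^+.\tag{4.1}$$
Inserting $G^\delta$ and its mirror image in Proposition 4.1 gives
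$$\rho^\pm(t,x)=\int\beta_\pm(k)\,\lambda_{t,x}(dk).\tag{4.2}$$
In the same way, every solution in the sense of Definition 2.2 satisfies $\rho^\pm=\beta_\pm(m)$.

### 4.3 Replacement lemma

**Lemma 4.3 (Replacement on the road).** *Almost surely, for almost every $(t,x)$, no point of $\mathcal K$ lies strictly between two points of the support of $\lambda_{t,x}$.*

The proof is in Section A.5.

### 4.4 The limit points satisfy (W2)

Put $m(t,x)=\int k\,\lambda_{t,x}(dk)$. By Lemma 4.3, $\lambda_{t,x}$ is either a Dirac mass or is carried by the two endpoints of a gap. In both cases $\Theta_{t,x}=\nu_{m(t,x)}$, and therefore
$$\int\mathcal T(k,G)\,\lambda_{t,x}(dk)=\mathcal T(m,G).$$
Together with Propositions 4.1 and 4.2, this proves the following.

**Proposition 4.4.** *Almost surely, $(\rho,m)$ solves (2.2) with the possibly random initial datum $\rho_0$, and $\Theta=dt\,dx\,\nu_m$.*

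## 5 Uniqueness of the solution

**Proposition 5.1.** *System (2.2) has at most one solution with a given initial datum.*

*Proof.* **Step 1: the even part solves a closed equation.** Let
$$\sigma(x,y)=\tfrac12\big(\rho(x,y)+\rho(x,-y)\big).$$
Both traces of $\sigma$ equal $m$. Hence $\sigma\in L^2(0,T;V)$, where $V$ is the space of even functions in $H^1(\mathbb T^d)$.

The form $B(F,G)=\int_\Gamma F\cdot\nabla_xG$ extends continuously to $H^1\times H^1$, because traces belong to $H^{1/2}(\Gamma)$. Smooth even functions are dense in $V$ and have $\partial_yG^\pm=0$. So (W2) gives $\partial_t\sigma\in L^2(0,T;V')$ and
$$\langle\partial_t\sigma,G\rangle+\langle\nabla\sigma,\nabla G\rangle=B(J(\sigma),G),\qquad G\in V.\tag{5.1}$$

**Step 2: uniqueness for (5.1).** Let $\tilde\sigma$ be a second solution, and $\tilde\sigma_h$ its horizontal translate by $h$, which is again a solution. Let $S$ be an even convex $C^2$ function, with $S(0)=0$, $S''$ supported in $[-\varepsilon,\varepsilon]$ and $\int S''=2$. Let $\omega$ be a smooth probability density on $\Gamma$.

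Test the difference of the equations with $S'(\sigma-\tilde\sigma_h)$ and drop the dissipative term:
$$\frac d{dt}\int\omega(h)\int S(\sigma-\tilde\sigma_h)\,dz\,dh\le I:=\int\omega(h)\,B\big(J(\sigma)-J(\tilde\sigma_h),\,S'(\sigma-\tilde\sigma_h)\big)\,dh.$$

We claim that $|I|\le C\varepsilon\|\nabla\omega\|_{L^1}$ for all $\sigma,\tilde\sigma\in V$, where $J$ is extended to a Lipschitz function on $\mathbb R$. Suppose first that both functions are smooth, with traces $a(x)$ and $b(x')$. Define
$$Q_1(a,b)=\int_b^a(J(s)-J(b))\,S''(s-b)\,ds,\qquad Q_2(a,b)=\int_a^b(J(a)-J(s))\,S''(a-s)\,ds.$$
Both are $O(\varepsilon)$ by (2.1), and the chain rule gives
$$I=\iint\omega(x'-x)\,\big[\operatorname{div}_xQ_1-\operatorname{div}_{x'}Q_2\big]\big(a(x),b(x')\big)\,dx\,dx'.$$
An integration by parts proves the claim for smooth functions. Under approximation in $H^1$, the first argument of $B$ converges weakly and the second strongly, with bounds uniform in $h$. So the claim holds in general.

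Integrate in time, let $\varepsilon\to0$, and then let $\omega$ tend to a Dirac mass. We get
$$\|\sigma_t-\tilde\sigma_t\|_{L^1}\le\|\sigma_0-\tilde\sigma_0\|_{L^1}.$$
Thus two solutions with the same datum have the same $\sigma$, hence the same $m$.

**Step 3: the field.** Let $f$ be a Dirichlet eigenfunction of $\Omega$, and test (W2) with the solution of the backward Dirichlet heat equation ending at $f$ at time $t$. Since $m$ is the same for both solutions, $\langle\rho_t-\tilde\rho_t,f\rangle=0$. Hence $\rho=\tilde\rho$. ∎

*Proof of Theorem 2.3.* By Propositions 3.1, 4.4 and 5.1, a solution exists, and $(\pi^N,\Theta^N)$ has a single limit point, which is deterministic. Convergence is uniform in time because the limit path is continuous. ∎

*Proof of Corollary 2.4.* By (H3), $\mu_N$ is unique, hence horizontally invariant. Start the process from $\mu_N$. Every limit point is a time-stationary random solution of mass $\gamma$, and $T$ is arbitrary.

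We have $B(J(\sigma),\sigma)=0$, by the chain rule and the approximation used in Step 2. So (5.1) and the Poincaré inequality give $\|\sigma_t-\gamma\|_{L^2}\le e^{-c_0t}$ for some $c_0>0$. By stationarity, $\sigma\equiv\gamma$ and $m\equiv\gamma$.

The difference between $\rho$ and the stated linear profile then solves the homogeneous Dirichlet problem. It decays exponentially, so it also vanishes.

Since $\Theta=dt\,dx\,\nu_\gamma$, we get $\mu_N(j)\to J(\gamma)$ and $\mu_N(\eta(0,\pm r))\to\beta_\pm(\gamma)$. The mean density is affine on $r\le y\le N-r$. Hence the vertical current equals $\mu_N\big(\eta(0,r)-\eta(0,-r)\big)/(N-2r)$. ∎

## Appendix

### A.1 Coupling and stationary states

Attach a Poisson clock of rate $p(z,z')$ to each ordered pair of sites, and let several copies of the process use the same clocks. This *basic coupling* preserves the order of configurations.

For two copies $\eta$ and $\xi$, put $D(z)=|\eta(z)-\xi(z)|$. A site with $D(z)=1$ carries a *discrepancy*, whose sign is that of $\eta(z)-\xi(z)$. Discrepancies are never created. They move, and two opposite ones can annihilate.

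Let $A(z)$ be the rate at which a discrepancy at $z$ is annihilated, and $q(z,z')$ the rate at which one moves from $z$ to $z'$. The coupled generator satisfies
$$\tilde L\sum_z\phi(z)D(z)=\sum_{z,z'}q(z,z')\big(\phi(z')-\phi(z)\big)-\sum_z\phi(z)A(z).\tag{A.1}$$
The rates $q$ are bounded and have finite range. On a standard bond, $q(z,z')=D(z)(1-D(z'))$.

In general, a discrepancy at $z$ moves to a site $z'$ with $D(z')=0$ at rate $p(z,z')$ if $z'$ is empty, and at rate $p(z',z)$ if $z'$ is occupied. So it can always move along the edges of the graph in (H3).

**Lemma A.1.** *For any $z,z'$ there are a finite set $F$ and $c_0>0$ with the following property. If $z$ and $z'$ carry opposite discrepancies, an annihilation occurs in $F$ within unit time with probability at least $c_0$. If $z,z'$ lie in a cube disjoint from $R$, then $F$ can be taken in this cube and $c_0$ depends only on its size.*

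*Proof.* Let $F$ be a path from $z$ to $z'$ in the graph of (H3). It contains two opposite discrepancies with none in between. A suitable sequence of rings moves the first one next to the second and annihilates them. With probability bounded below, these rings occur in order and no other clock involving $F$ rings. ∎

**Lemma A.2.** *Every stationary, horizontally invariant law $\tilde\mu$ of the coupled process is carried by $\{\eta\le\xi\}\cup\{\eta\ge\xi\}$.*

*Proof.* Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ near $0$, and let $\chi_n(y)=\chi(y/n)$. Apply (A.1) to $\phi(x,y)=\chi_n(y)\mathbf 1\{x=0\}$. Horizontal displacements cancel by invariance. For large $n$, $\chi_n$ is constant near $R$, so
$$\sum_y\chi_n(y)\,\tilde\mu(A(0,y))=\sum_y\tilde\mu(D(0,y))\,\Delta\chi_n(y)=O(1/n).$$
Hence annihilations have rate zero. By Lemma A.1, opposite discrepancies do not coexist. ∎

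*Proof of Theorem 2.1, except for its last sentence.* We use three standard facts; compare [19, Chapter VIII]. Every element of $\mathcal I$ is a mixture of extreme points. An extreme point gives a process that is ergodic under the joint action of time shifts and horizontal shifts. Two extreme points are the marginals of a coupled law $\tilde\mu$ that is extremal among stationary, horizontally invariant ones.

By Lemma A.2 and extremality, we may assume that $\eta\le\xi$ holds $\tilde\mu$-almost surely. Let $u_y=\tilde\mu(D(0,y))$. Then $u_r$ and $u_{-r}$ are the differences between the values of $\beta_+$ and of $\beta_-$ for the two marginals.

If $\{z,z'\}$ is an edge of the graph in (H3), then
$$\tilde LD(z')\ge c_0\big(D(z)-D(z')\big)-CD(z').$$
Taking expectations gives $u_y\le Cu_{y'}$. By connectivity, all the $u_y$ with $|y|\le r$ are comparable, with uniform constants, and if one $u_y$ vanishes then all do. This proves the ordering, the injectivity of $k$, and (2.1). The empty and full configurations give $0,1\in\mathcal K$.

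Now let $\mu=\int\nu_k\,\lambda(dk)$. By the ergodic theorem, averages of $\eta_t(x,\pm r)$ over growing boxes in $(t,x)$ converge to $\beta_\pm(k)$, where $k$ has law $\lambda$. So $\lambda$ is unique. Comparing such averages also shows that, for $c\in\mathcal K$, every stationary, horizontally invariant coupled law $\tilde\mu$ with marginals $\mu$ and $\nu_c$ satisfies
$$\int|\beta_\pm(k)-\beta_\pm(c)|\,\lambda(dk)\le\tilde\mu(D(0,\pm r)).\tag{A.2}$$

Finally, let $k_n\in\mathcal K$ tend to $k_*$. We may assume that $\nu_{k_n}\to\mu=\int\nu_k\,\lambda(dk)$. Take a limit, as $n\to\infty$, of the ordered couplings of $\nu_{k_n}$ and $\nu_{k_i}$. Adding the two inequalities (A.2) gives
$$\int|k-k_i|\,\lambda(dk)\le|k_*-k_i|.$$
Letting $i\to\infty$ shows that $\lambda=\delta_{k_*}$. So $\mathcal K$ is closed. ∎

### A.2 Reference processes

Let $\rho^c$ be the profile on $\mathbb R^d$ equal to $\beta_\pm(c)$ on $\{\pm y>0\}$. The pair $(\rho^c,c)$ satisfies (W2). We need a process with this profile for *every* $c$, including those in gaps.

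**Proposition A.3.** *For each $c\in[0,1]$ there is a process $\xi$ on $\mathbb Z^d$, with generator $L$, whose diffusively rescaled empirical measure converges in probability to $\rho^c$ at all times. For $c\in\mathcal K$ one can take the stationary process with law $\nu_c$.*

*Proof.* We apply Proposition 4.1 on $\mathbb Z^d$ and write $w=\rho-\rho^c$. Since all functions involved are bounded, we may use rapidly decaying test functions.

**Case $c\in\mathcal K$.** The mean of $\Theta$ is $dt\,dx\,\nu_c$. By uniqueness of the decomposition, $\lambda_{t,x}=\delta_c$. Let $f$ be smooth with compact support off $\Gamma$, and let $P_t$ be the Dirichlet heat semigroup of $\mathbb R^d\setminus\Gamma$. Testing with $P_{T-s}f$ gives
$$|\langle w_T,f\rangle|\le\|P_Tf\|_{L^1}.$$
The right side tends to $0$ as $T\to\infty$. The law of the empirical measure does not depend on time, so the claim follows.

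**Case $c=(1-\theta)k_1+\theta k_2$, with $(k_1,k_2)$ a gap.** Take $\xi^1_0\le\xi^2_0$ with laws $\nu_{k_1}$ and $\nu_{k_2}$. Form $\xi_0$ by adding to $\xi^1_0$ each particle of $\xi_0^2-\xi_0^1$ independently with probability $\theta$. By the first case, $\xi_0$ has profile $\rho^c$. Under the basic coupling, $\xi^1_t\le\xi_t\le\xi^2_t$ for all $t$.

If $\nu_{k_1}\le\int\nu_k\,\lambda(dk)\le\nu_{k_2}$, then $\lambda$ is carried by $\{k_1,k_2\}$. This follows by comparing space-time averages under the basic coupling. Applying it to averages of the mean of $\Theta$, we see that almost every $\lambda_{t,x}$ is carried by $\{k_1,k_2\}$.

The coefficients are affine on the gap. So (W2) holds with $m=\int k\,d\lambda$, and it is a linear problem. Let $2v$ be the slope of $J$ on the gap. For $G$ even in $y$,
$$\langle w_t,G_t\rangle=\int_0^t\langle w,\partial_sG+\Delta G\rangle\,ds+2\int_0^t\!\!\int_\Gamma(m-c)\,\big(\partial_yG^++v\cdot\nabla_xG\big).\tag{A.3}$$

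As in [1], we test with a solution of the dual problem, which is explicit here. Let $f\in C_c^\infty(\{y>0\})$. Extend $(\partial_y+v\cdot\nabla_x)f$ to an odd function $h$, and put $H_s=e^{(t-s)\Delta}h$. For $y\ge0$ define
$$G_s(x,y)=-\int_0^\infty H_s(x+av,\,y+a)\,da,$$
and extend it evenly. This function decays rapidly, solves the backward heat equation off $\Gamma$, and satisfies $G_t=f$ on $\{y>0\}$. Moreover $(\partial_y+v\cdot\nabla_x)G=H$ on $\{y\ge0\}$, and $H$ vanishes on $\Gamma$.

So (A.3) shows that the even part of $w$ vanishes. Using (A.3) again with even test functions that vanish on $\Gamma$ gives $m=c$. Testing with $P_{t-s}f$ then gives $w=0$. ∎

*Proof that $\mathcal K=[0,1]$ when $d=1$.* Suppose that $(k_1,k_2)$ is a gap, with midpoint $c$, and let $\xi$ be as above. Let $M_\ell$ be the average occupation of $\{r<|y|\le r+\ell\}$.

Let $\phi_s$ solve the discrete heat equation on $\{y>r\}$, with reflecting boundary and $\phi_0=(2\ell)^{-1}\mathbf 1_{(r,r+\ell]}$. Extend it evenly, and make it constant on $\{|y|\le r+1\}$. The function $\phi_s$ is nonincreasing in $|y|$, so $s\mapsto\phi_s(r+1)$ is nonincreasing and has total variation at most $1/(2\ell)$.

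Dynkin's formula for $\sum_y\phi_{t-s}(y)\xi_s(y)$ therefore gives
$$M_\ell(\xi_t)=\sum_y\phi_t(y)\,\xi_0(y)+O(1/\ell)+\text{a martingale term}.$$
The variance of the last term is at most $C\|\phi_0\|_{\ell^2}^2\le C/\ell$. As $t\to\infty$, the sum tends to $c$ in probability, by the local central limit theorem and the initial profile.

Hence any Cesàro limit $\mu$ of the laws of $\xi_t$ satisfies $\mu(|M_\ell-c|)\le C\ell^{-1/2}$. But $\mu\in\mathcal I$ lies between $\nu_{k_1}$ and $\nu_{k_2}$, so it is a mixture of these two measures. By Proposition A.3, $M_\ell\to k_i$ in probability under $\nu_{k_i}$. This is a contradiction. ∎

### A.3 Counting discrepancies

We return to the subsequence of Section 4. Fix $c\in[0,1]$ and let $\xi$ be given by Proposition A.3. Place the origin anywhere on the road. Identify the box $\{|z|_\infty<N/2\}$ of the torus with the same box of $\mathbb Z^d$, and let $\eta$ and $\xi$ share the clocks inside it.

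Time is macroscopic from now on, and $\pi^{N,D}_t$ is the empirical measure of the discrepancies. Let $G$ be a test function with spatial support in $(-\frac13,\frac13)^d$. By (A.1), the computation leading to (3.1) gives
$$\begin{aligned}N^{2-d}\,\mathbb E\!\int_0^T\!\sum_zG_NA\,dt={}&\mathbb E\big[\langle\pi^{N,D}_0,G_0\rangle-\langle\pi^{N,D}_T,G_T\rangle\big]+\mathbb E\!\int_0^T\!\langle\pi^{N,D}_t,\partial_tG+\Delta G\rangle\,dt\\&+\mathbb E\!\int_0^T\!N^{1-d}\sum_x\big[D(x,r)\,\partial_yG^+-D(x,-r)\,\partial_yG^-\big]dt\\&+O\Big(\sup_\Gamma|\nabla_xG|\Big)+o(1).\end{aligned}\tag{A.4}$$

Let $U=(-\frac14,\frac14)^d$. Choosing $G\ge0$ equal to $1$ near $\overline U$ yields
$$N^{2-d}\,\mathbb E\int_0^T\sum_{z\in NU}A(z)\,dt\le C,\tag{A.5}$$
with $C$ independent of $c$ and of large $N$. Note that $U$ contains a piece of the road.

**Lemma A.4.** *Let $\psi$ be bounded, continuous off $\Gamma$, and supported in $[0,T]\times U$. Then*
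$$\lim_N\mathbb E\int_0^T\langle\pi^{N,D}_t,\psi\rangle\,dt=\mathbb E\int_0^T\!\!\int\psi\,|\rho-\rho^c|.$$

*Proof.* Since $D\le1$, we may assume that the support of $\psi$ is at distance at least $\delta>0$ from $\Gamma$, from $\partial U$ and from $\{t=0,T\}$. A superscript $\ell$ denotes the average over the cube of radius $\ell$. Replacing $D$ by $D^\ell$ costs $o(1)$.

We have $D^\ell(z)=|\eta^\ell(z)-\xi^\ell(z)|$ unless the cube contains opposite discrepancies. By Lemma A.1 and (A.5), the probability of this exception, averaged over space and time, is at most $C_\ell N^{-2}$.

Let $\phi_s$ solve the discrete heat equation with Dirichlet conditions outside the cube of radius $\delta N/(2\sqrt d)$ around $z$. Take for $\phi_0$ the uniform probability on the cube of radius $\ell$. For $\varepsilon<\delta$, Dynkin's formula expresses
$$\eta^\ell_t(z)-\sum_{z'}\phi_{\varepsilon N^2}(z')\,\eta_{t-\varepsilon}(z')$$
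as a martingale term plus a boundary term. The first has variance at most $C\|\phi_0\|^2_{\ell^2}\le C\ell^{-d}$. The second is bounded by the exit probability of the walk, which is at most $C\varepsilon/\delta^2$.

Let $\kappa_\varepsilon$ be the continuum heat kernel at time $\varepsilon$. The local central limit theorem now gives
$$\mathbb E\big|\eta_t^\ell(z)-(\kappa_\varepsilon*\pi^N_{t-\varepsilon})(z/N)\big|\le C\ell^{-d/2}+C\varepsilon/\delta^2+o(1),$$
uniformly on the support of $\psi$. The same bound holds for $\xi$, whose empirical measure converges to $\rho^c$.

Let $N\to\infty$, then $\ell\to\infty$, then $\varepsilon\to0$. Since $\rho$ is continuous off $\Gamma$, $\kappa_\varepsilon*\rho_{t-\varepsilon}\to\rho_t$ there, and the lemma follows. ∎

### A.4 Proof of the energy estimate

Let $0\le\psi\le1$ be smooth, with compact support in $(0,T)\times(U\cap\{y>0\})$. By (A.4), (A.5) and Lemma A.4,
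$$\mathbb E\int_0^T\!\!\int(\partial_t\psi+\Delta\psi)\,|\rho-s|\le C\qquad\text{for }s=\beta_+(c).$$
Every $s\in[0,1]$ has this form. Integrate over $s$, and use
$$\int_0^1|\rho-s|\,ds=\rho^2-\rho+\tfrac12,\qquad(\Delta-\partial_t)(\rho^2-\rho)=2|\nabla\rho|^2.$$
We obtain $2\,\mathbb E\iint\psi\,|\nabla\rho|^2\le C$. Now let $\psi$ increase to $1$.

The side $y<0$ is treated in the same way, and finitely many translates of $U$ cover a neighbourhood of $\Gamma$. Away from $\Gamma$, the bound follows by multiplying the heat equation by $\chi^2\rho$, with $\chi\in C_c^\infty(\Omega)$. ∎

### A.5 Proof of the replacement lemma

Fix $c\in\mathcal K$, so that $\xi$ is stationary with law $\nu_c$. Let $\varphi\ge0$ be smooth, of integral one, with compact support in $(0,T)\times(\Gamma\cap U)$.

Apply (A.4) to the function $G^\delta$ of Section 4.2. It vanishes on $\Gamma$, so there is no horizontal term. By (A.5), the left side is $O(\delta)$. Let $N\to\infty$ using Lemma A.4, and then $\delta\to0$ using (4.1) with $F=|\rho-\beta_+(c)|$. This gives
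$$\lim_N\mathbb E\int_0^TN^{1-d}\sum_x\varphi(t,\tfrac xN)\,D_t(x,r)\,dt=\mathbb E\int_0^T\!\!\int_\Gamma\varphi\,|\rho^+-\beta_+(c)|.\tag{A.6}$$

Average the law of $\tau_x(\eta^N_t,\xi_{tN^2})$ over $(t,x)$ with weight $\varphi$, and let $\tilde\mu$ be a limit point. As in Proposition 4.1, $\tilde\mu$ is stationary and horizontally invariant for the coupled process. Its marginals are $\mathbb E\iint\varphi\,\Theta_{t,x}\,dx\,dt$ and $\nu_c$. The left side of (A.6) equals $\tilde\mu(D(0,r))$, so (A.2) gives
$$\mathbb E\iint\varphi\int|\beta_+(k)-\beta_+(c)|\,\lambda_{t,x}(dk)\,dx\,dt\le\mathbb E\iint\varphi\,|\rho^+-\beta_+(c)|\,dx\,dt.$$

By (4.2) and Jensen's inequality, the reverse inequality holds pointwise. So equality holds almost surely and almost everywhere, which means that $\beta_+(k)-\beta_+(c)$ does not change sign under $\lambda_{t,x}$. Since $\beta_+$ is strictly increasing, $\lambda_{t,x}$ is carried by $[0,c]$ or by $[c,1]$.

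Applying this to a countable dense subset of $\mathcal K$ proves Lemma 4.3. ∎

## Table of notations

| Notation | Description |
|---|---|
| $R$, $\Gamma$, $\Omega$ | Microscopic road, macroscopic road, macroscopic field |
| $\pi^N$, $\Theta^N$ | Empirical density, empirical local state on the road |
| $\nu_k$, $\mathcal K$ | Stationary states, parameters of the extremal ones |
| $\beta_\pm$, $J$ | Densities on the two sides of the road, current along it |
| $\rho$, $m$, $\sigma$ | Field density, road unknown, even part of $\rho$ |
| $\lambda_{t,x}$ | Mixture of stationary states seen at $(t,x)$ |
| $\xi$, $\rho^c$ | Reference process and its profile |
| $D$, $A$ | Discrepancy indicator, annihilation rate |
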